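\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Pos}{\mathcal{P}}

\begin{document}

\title{Low-slope Lefschetz fibrations from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}engel and Korkmaz proved that, for every $g\geq 3$, the slopes of minimal simply connected genus-$g$ Lefschetz fibrations over the two-sphere come arbitrarily close to $2$. Their proof iterates a doubling construction. We deduce the theorem from one identity among Dehn twists, with no iteration. The identity gives such a fibration of slope $2+8(g-2)/(4g+m)$ for every integer $m\geq 0$.
\end{abstract}

\maketitle

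\section{Introduction}

Lefschetz fibrations turn questions on symplectic $4$-manifolds into questions on mapping class groups. Donaldson~\cite{Donaldson} showed that some blow-up of any closed symplectic $4$-manifold carries a Lefschetz fibration over $\Sph$. Gompf~\cite{GS} showed that the total space of such a fibration is symplectic once the fiber genus is at least two. The fibration itself is encoded by a product of positive Dehn twists which equals the identity.

To a nontrivial relatively minimal genus-$g$ Lefschetz fibration $f:M\to\Sph$ one associates the numbers
\[
K_f^2=c_1^2(M)+8(g-1),\qquad \chi_f=\chi_h(M)+g-1,
\]
and the \textit{slope} $\lambda_f=K_f^2/\chi_f$.

If $f$ is holomorphic, then $\lambda_f\geq 4-4/g$ by a theorem of Xiao~\cite{Xiao}. Hain conjectured that this bound does not need the complex structure (see \cite[Conjecture 4.12]{EN}), and Monden~\cite{Monden} found counterexamples. \c{C}engel and Korkmaz~\cite{CK} then proved that for each $g\geq 3$ the slope can be brought arbitrarily close to $2$ from above, with $M$ minimal and simply connected. They form a twisted fiber sum of a fibration with itself, perform chain substitutions, and repeat. The invariants are found by solving recurrences, and simple connectivity by following certain vanishing cycles through all the stages. Altun\"oz and \c{C}engel~\cite{AC} have recently used the same iteration to prescribe the fundamental group.

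Our aim is to prove the theorem of \c{C}engel and Korkmaz in one step; see Theorem~\ref{thm:main}. The same argument recovers their more general result, in which the initial fibration is arbitrary and the limit slope is $4h/(h+1)$.

The idea is as follows. The chain relation of length three can be written as $TC^2=DE$, where $T$ is a product of ten positive Dehn twists and $C,D,E$ are twists about disjoint curves. Hence
\[
T^mC^{2m}D^{-m}E^{-m}=1
\]
for every $m$. For $m\geq1$ this relation formally has slope $2$, but it contains $2m$ negative twists. Now if two curves $x$ and $y$ meet once, then $X^mY^{-m}$ is a product of \textit{one} positive and \textit{one} negative twist, however large $m$ is. Three applications of this fact leave only three negative twists, and each of them is cancelled by a copy of the hyperelliptic relator. A fourth copy makes the total space minimal and simply connected. The four copies become negligible as $m$ grows.

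The word $T$ and the formula for $T^m$ are due to Baykur, Korkmaz and Monden~\cite{BKM}. The idea of absorbing $T^m$ into a word of fixed length by conjugation comes from the arbitrarily long positive factorizations of Baykur and Van Horn-Morris~\cite{BV} and of Dalyan, Korkmaz and Pamuk \cite[Proposition 2.4]{DKP}; see also~\cite{BMV}. Lemma~\ref{lem:absorb} below is a variant of that idea. Our contribution is to apply it to slopes, in a form that works for any initial fibration and gives the invariants exactly.

\section{Preliminaries and notations}

Here we fix conventions and state the standard results that we use. Throughout, $g\geq 3$.

\subsection{Mapping class groups}\label{sec:mcg}

See~\cite{FM} for background. A \textit{curve} is the isotopy class of a simple closed curve on the closed oriented surface $\Sigma_g$ that does not bound a disk. As in~\cite{CK}, a curve and the positive Dehn twist about it share a letter, lowercase for the curve and capital for the twist. Maps are composed from right to left.

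A \textit{word} is an element of the free group on the Dehn twists, regarded as formal letters. Every mapping class is represented by a word, and words act on curves through the classes they represent. A word is \textit{positive} if it has no inverse letters, and is a \textit{relator} if it represents the identity. We write $\ell(U)$ for the exponent sum of $U$. For words $U$ and $P$, let $U^P$ be the word obtained from $U$ by replacing each letter $X$ with the twist about $P(x)$. It is positive if $U$ is.

We write $U\equiv V$ if $U$ and $V$ agree modulo the normal subgroup generated by the \textit{conjugation relators} $YXY^{-1}(X^Y)^{-1}$. This amounts to allowing Hurwitz moves in words that may have inverse letters, a standard device (cf.~\cite{Gervais,Monden2}). Applying the conjugation relators letter by letter gives
\begin{equation}\label{eq:conj}
PUP^{-1}\equiv U^P
\end{equation}
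for all words $P$ and $U$. Since $U^P=U$ when $P$ fixes the curves of $U$, we see that modulo $\equiv$,
\begin{itemize}
\item twists about disjoint curves commute, and
\item a relator commutes with every word.
\end{itemize}

We need three facts about Dehn twists.

\begin{itemize}
\item \textbf{Braid relation.} If $x$ and $y$ meet transversely once, then $XY(x)=y$.

\item \textbf{Hyperelliptic relation.} Let $c_1,\ldots,c_{2g+1}$ be the standard chain on $\Sigma_g$, in which consecutive curves meet once and all other pairs are disjoint. Then
\[
H=(C_1\cdots C_{2g}C_{2g+1}^2C_{2g}\cdots C_1)^2
\]
is a relator.

\item \textbf{Odd chain relation.} For $1\leq h\leq g-1$, let $d$ and $e$ be the boundary curves of a regular neighborhood $N$ of $c_1\cup\cdots\cup c_{2h+1}$. Then
\[
R_h=(C_1\cdots C_{2h+1})^{2h+2}D^{-1}E^{-1}
\]
is a relator.
\end{itemize}

The curves $c_1,c_3,\ldots,c_{2h+1}$ cut $N$ into two pieces, one containing $d$ and the other $e$. The curve $c_{2h+2}$ meets $N$ in an arc running from one piece to the other. Thus $c_{2h+2}$ meets each of the three disjoint curves $c_{2h+1},d,e$ exactly once.

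\subsection{Lefschetz fibrations}

All our Lefschetz fibrations have base $\Sph$, are relatively minimal, and have at least one singular fiber. We use the following facts from~\cite[Chapter 8]{GS}. A nonempty positive relator $W$ is the monodromy of a genus-$g$ Lefschetz fibration $f:M\to\Sph$, and every such fibration arises in this way. The curves of $W$ are the vanishing cycles, and $\pi_1(M)$ is a quotient of $\pi_1(\Sigma_g)$ in which they become trivial. The product of two positive relators is the monodromy of a fiber sum.

The Euler characteristic is $e(M)=4-4g+\ell(W)$. Since $c_1^2=3\sigma+2e$ and $\chi_h=(\sigma+e)/4$, where $\sigma$ is the signature, we have
\begin{equation}\label{eq:inv}
K_f^2=3\sigma(M)+2\ell(W),\qquad \chi_f=\tfrac14\bigl(\sigma(M)+\ell(W)\bigr).
\end{equation}

\begin{theorem}[Usher~\cite{Usher}]\label{thm:usher}
The total space of a fiber sum of two nontrivial relatively minimal Lefschetz fibrations over $\Sph$ of the same genus $g\geq2$ is minimal.
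\end{theorem}

\subsection{Signatures of relations}

\begin{theorem}[{Endo and Nagami \cite[Section 3 and Theorem 4.2]{EN}}]\label{thm:EN}
There is a homomorphism $I_g$ from the group of relators to $\mathbb{Z}$, invariant under conjugation by words, such that
\begin{itemize}
\item[$(i)$] $I_g$ vanishes on the conjugation relators;
\item[$(ii)$] $I_g(W)=\sigma(M)$ if $W$ is the monodromy of $f:M\to\Sph$;
\item[$(iii)$] $I_g(H)=-4(g+1)$ and $I_g(R_h)=-2h(h+2)$.
\end{itemize}
\end{theorem}

Property $(i)$ expresses the fact that a Hurwitz move does not change the total space.

\section{Fiber sums, relators and slope}

We first extend the invariants \eqref{eq:inv} to all relators. We then give a way to recognize that a relator comes from a Lefschetz fibration.

For any relator $R$, positive or not, put
\[
K^2(R)=3I_g(R)+2\ell(R),\qquad \chi(R)=\tfrac14\bigl(I_g(R)+\ell(R)\bigr).
\]
By Theorem~\ref{thm:EN}, these functions are additive, take equal values on equivalent relators, and agree with $K_f^2$ and $\chi_f$ on the monodromy of $f$. From $\ell(H)=8g+4$ and $\ell(R_h)=4h^2+6h$ we get
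\begin{equation}\label{eq:values}
\begin{aligned}
K^2(H)&=4g-4, &\qquad \chi(H)&=g,\\
K^2(R_h)&=2h^2, &\qquad \chi(R_h)&=\tfrac12h(h+1).
\end{aligned}
\end{equation}

Let $\Pos$ be the set of words that are equivalent to a positive word. It is closed under products and, by \eqref{eq:conj}, under conjugation by arbitrary words. If $R\in\Pos$ is a relator with $\ell(R)>0$, then a positive word equivalent to $R$ is the monodromy of a Lefschetz fibration with invariants $K^2(R)$ and $\chi(R)$.

\begin{lemma}\label{lem:absorb}
Let $W$ be a positive relator containing a subword $A^r$, where $a$ is nonseparating and $r\geq1$.
\begin{itemize}
\item[$(i)$] If $z$ is nonseparating, then $Z^{-r}W\in\Pos$.
\item[$(ii)$] If $x$ and $y$ meet once, then $X^mY^{-m}W\in\Pos$ for every integer $m$.
\end{itemize}
\end{lemma}

\begin{proof}
A relator is equivalent to all of its conjugates. So, after a cyclic permutation, $W\equiv A^rV$ with $V$ positive. Conjugating by a word $P$ with $P(a)=z$ gives $W\equiv Z^rV^P$, which proves $(i)$.

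For $(ii)$, let $Z=Y^X$, the twist about the nonseparating curve $X(y)$. Then $Z(x)=XY(x)=y$, so $Y^{-m}\equiv ZX^{-m}Z^{-1}$. Therefore
\[
X^mY^{-m}W\equiv (X^mZX^{-m})(Z^{-1}W).
\]
The first factor is a conjugate of a positive twist, and the second lies in $\Pos$ by $(i)$ with $r=1$.
\end{proof}

\section{Main results}

We first add arbitrarily many chain relators to a fixed number of copies of a given monodromy. The case of the hyperelliptic relator, with $h=1$, then gives the main theorem.

\begin{theorem}\label{thm:general}
Let $1\leq h\leq g-1$, and let $f$ be a genus-$g$ Lefschetz fibration with a nonseparating vanishing cycle. For all integers $k\geq3$ and $m\geq0$ there is a genus-$g$ Lefschetz fibration $f_{k,m}$ with
\[
K^2_{f_{k,m}}=kK_f^2+2h^2m,\qquad \chi_{f_{k,m}}=k\chi_f+\tfrac12h(h+1)m.
\]
For fixed $k$, the slopes converge to $4h/(h+1)$ as $m\to\infty$.
\end{theorem}

\begin{proof}
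Let $W$ be the monodromy of $f$. By \eqref{eq:values}, the relator $R_h^mW^k$ has the required invariants, so it suffices to show that $R_h^mW^3\in\Pos$.

Put $c=c_{2h+1}$, $x=c_{2h+2}$ and $U=C_1\cdots C_{2h}$. The positive word $T=(UC)^{2h}\,U\,U^C$ satisfies $TC^2\equiv(UC)^{2h+2}$, so $T\equiv R_hEDC^{-2}$. The factors on the right commute modulo $\equiv$, and hence
\[
R_h^m\equiv T^mC^{2m}D^{-m}E^{-m}.
\]
Since $W$ commutes with every word modulo $\equiv$, we can rewrite this as
\begin{equation}\label{eq:key}
R_h^mW^3\equiv T^m\,\bigl(C^{2m}X^{-2m}W\bigr)\,X^m\bigl(X^mD^{-m}W\bigr)X^{-m}\,\bigl(X^mE^{-m}W\bigr).
\end{equation}
The curve $x$ meets each of $c,d,e$ once, so the three words in parentheses lie in $\Pos$ by Lemma~\ref{lem:absorb}$(ii)$. As $\Pos$ is closed under conjugation and products, it contains the right-hand side of \eqref{eq:key}.
\end{proof}

The next statement is \cite[Theorem 4.1]{CK}. It is not needed for the main theorem.

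\begin{corollary}\label{cor:CK}
Let $1\leq h\leq g-1$, and let $f$ be a genus-$g$ Lefschetz fibration with monodromy $W=VA^r$, where $V$ is positive, $a$ is nonseparating and $r\geq1$. For every $n\geq1$ there is a genus-$g$ Lefschetz fibration $f_n$ with
\begin{align*}
K^2_{f_n}&=2^nK_f^2+2^nr\bigl[(h+1)^n-1\bigr]h,\\
\chi_{f_n}&=2^n\chi_f+2^{n-2}r\bigl[(h+1)^n-1\bigr](h+1).
\end{align*}
\end{corollary}

\begin{proof}
These are the invariants of $R_h^mW^{k}$, where $k=2^n$ and $m$ is the integer $2^{n-1}r[(h+1)^n-1]/h$. If $n\geq2$, apply Theorem~\ref{thm:general}. If $n=1$, then $m=r$, and Lemma~\ref{lem:absorb}$(i)$ gives
\[
R_h^rW^2\equiv(C_1\cdots C_{2h+1})^{(2h+2)r}(D^{-r}W)(E^{-r}W)\in\Pos.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\geq3$. For every integer $m\geq0$ there is a genus-$g$ Lefschetz fibration $F_m:M_m\to\Sph$ such that
\begin{itemize}
\item[$(i)$] $\displaystyle\lambda_{F_m}=2+\frac{8(g-2)}{4g+m}$, and
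\item[$(ii)$] $M_m$ is minimal and simply connected.
\end{itemize}
In particular, for every $n\geq0$ the choice $m=2^{n+1}$ gives
\[
2<\lambda_{F_m}<2+\frac{4g-8}{2^n}.
\]
\end{theorem}

\begin{proof}
Let $f$ be the fibration with monodromy $H$. Take $f_{3,m}$ from Theorem~\ref{thm:general} with $h=1$, and let $F_m$ be a fiber sum of $f_{3,m}$ and $f$. By \eqref{eq:values},
\[
K^2_{F_m}=16(g-1)+2m,\qquad \chi_{F_m}=4g+m,
\]
which gives $(i)$. The manifold $M_m$ is minimal by Theorem~\ref{thm:usher}. It is simply connected because the vanishing cycles $c_1,\ldots,c_{2g}$ of the summand $f$ normally generate $\pi_1(\Sigma_g)$.
\end{proof}

\begin{remark}
Like the fibrations in~\cite{CK}, each $F_m$ can be chosen to have a section. Indeed, the hyperelliptic fibration has a section, so $H$ lifts to a positive relator on $\Sigma_g$ with a marked point. The relator $R_1$ lifts as well, with the point placed outside $N$. The proofs of Lemma~\ref{lem:absorb} and of \eqref{eq:key} hold verbatim on the marked surface, so the monodromy of $F_m$ can be chosen to lift.
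\end{remark}

\section{Final remarks}

The fibration $F_m$ has $32g+16+10m$ singular fibers. For $m=2^{n+1}-2$, its slope equals that of the $n$th fibration in \cite[Theorem 4.3]{CK}, which has $2^{n-1}$ times as many singular fibers. For fixed $g$, we reach a slope in $(2,2+\varepsilon)$ with $O(1/\varepsilon)$ singular fibers, and this order cannot be improved. Indeed, $K_f^2$ and $\chi_f$ are integers and $\chi_f>0$~\cite{Smith}, so $2<\lambda_f<2+\varepsilon$ forces $\chi_f>1/\varepsilon$. By \eqref{eq:inv}, the number of singular fibers is $(12-\lambda_f)\chi_f$.

It is also shown in~\cite{CK} that no fibration of genus $g\geq3$ has the least or the greatest slope. That result is independent of the main theorem, and its proof in~\cite{CK} reads as follows in our notation. There is a lantern relator $L=A_1A_2A_3A_4Z^{-1}Y^{-1}X^{-1}$ whose seven curves are nonseparating. It has $I_g(L)=-1$~\cite{EN}, so $K^2(L)=-1$ and $\chi(L)=0$. The monodromy $W$ of any fibration $f$ contains a nonseparating twist~\cite{Smith}. By Lemma~\ref{lem:absorb}$(i)$, the relators $LW^3$ and $L^{-1}W^4$ lie in $\Pos$. They give fibrations of slopes $\lambda_f-1/(3\chi_f)$ and $\lambda_f+1/(4\chi_f)$.

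\c{C}engel and Korkmaz conjecture that the infimum of the slopes is $2$ in every genus. Our argument gives no lower bound, and leaves this question open.

\end{document}
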